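\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cT}{\mathcal T}
\newcommand{\G}{\mathscr G}
\newcommand{\J}{\mathscr J}
\newcommand{\Xo}{X^{\circ}}
\newcommand{\ol}{\overline}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{\bf Darboux rigidity for CMV and Jacobi matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that Darboux transformations account for all local isospectral transformations of doubly infinite CMV matrices. Suppose that a map on sequences of Schur parameters is continuous in the product topology, commutes with a translation and preserves the spectrum of periodic sequences. Then, up to a shift and a phase, it is a uniform limit of compositions of degree one Darboux transformations. In particular it is invertible, and it acts on orthogonality measures as multiplication by a fixed positive continuous function.

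We also determine all the continuous conserved densities and all the continuous translation invariant symmetries of the defocusing Ablowitz--Ladik lattice and of the Schur flow on their compact phase space. The densities come from functions of the CMV matrix. Every non-constant local map which sends Ablowitz--Ladik solutions to solutions is one of the transformations above. No smoothness or finite range is assumed.

The corresponding theorems are proved for Jacobi matrices and the Toda lattice.
\end{abstract}

{\footnotesize\noindent{\it (2020) AMS Mathematics Subject Classification}: 42C05, 47B36, 37K10, 37K35.}

\tableofcontents

\section{Introduction}

Factorizing an operator and exchanging the factors is a classical way of changing its coefficients while keeping its spectrum. For Jacobi matrices this procedure, the Darboux transformation, multiplies the orthogonality measure by a polynomial and provides both symmetries and time discretizations of the Toda lattice \cite{Teschl}. Its version for CMV matrices \cite{CMV,Simon,Watkins} is due to Cantero, Marcell\'an, Moral and Vel\'azquez \cite{CMMV}. Given a semi-infinite CMV matrix $\cC$ and a Hermitian Laurent polynomial $\ell$, they use the Cholesky factorization $\ell(\cC)=AA^+$ to define a new CMV matrix $A^{-1}\cC A$. They prove that this multiplies the measure by $\ell$, and that it turns Ablowitz--Ladik and Schur flows into flows of the same kind.

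That definition is supported in \cite{CMMV} by its analogy with the Jacobi case, and the first open problem posed there asks whether a different theory could be built from unitary splittings. Behind this lies the question of whether anything has been missed. It has three natural forms:
\begin{itemize}
\item[(Q1)] Which transformations of the Schur parameters preserve the spectrum?
\item[(Q2)] Which densities are conserved by a Darboux transformation, or by the Ablowitz--Ladik flow?
\item[(Q3)] Which transformations produce new Ablowitz--Ladik solutions from known ones?
\end{itemize}

For matrices of a fixed size or period the answers are uninteresting, because each isospectral manifold can be moved in its own way. The questions become meaningful when a single rule has to work on the whole lattice. As in symbolic dynamics \cite{Hedlund}, we call a map {\sl local} if it is continuous in the product topology and commutes with the shift. Thus the new $n$-th parameter may depend on all the old ones, provided that the influence of the distant ones tends to zero, however slowly.

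We answer the three questions in this setting. Every positive continuous function $g$ on the unit circle defines a transformation $T_g$ through the Cholesky factorization of $g(\cC)$, and $T_g$ is a uniform limit of compositions of degree one Darboux transformations. Together with the shift $S$ and the multiplications $R_\tau$ by a phase, these maps form an abelian group
\[
\G=\{R_\tau S^kT_g\}\cong \T\times\Z\times C(\T,\R)/\R .
\]
The first main result, Theorem~\ref{thm:iso}, states that {\sl every local map which preserves the spectrum belongs to $\G$}. Hence no other construction, based on unitary splittings or on anything else, can give new local isospectral maps. One consequence is that shifts and phases are the only isospectral maps of finite range (Corollary~\ref{cor:range}).

For (Q2) and (Q3) we use the compact phase space, where the Schur parameters may reach the unit circle. Theorem~\ref{thm:cons} shows that {\sl every continuous conserved density is a diagonal entry of a function of $\cC$}, up to limits of total differences. The second main result, Theorem~\ref{thm:sym}, has no spectral hypothesis. It implies that {\sl every non-constant local map which sends Ablowitz--Ladik solutions to solutions belongs to $\G$}. Theorem~\ref{thm:J} gives the Jacobi counterparts. The table compares both cases.

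\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|c|c|}
\hline
 & Jacobi, Toda & CMV, Ablowitz--Ladik\\ \hline
Local isospectral maps & $S^kT_g$ & $R_\tau S^kT_g$\\ \hline
Non-constant local symmetries & $S^kT_g$ & $R_\tau S^kT_g$\\ \hline
Continuous conserved densities & $f(J)_{00}$ & $f(\cC)_{00}$\\ \hline
\end{tabular}
\end{center}

The closest earlier work goes in the opposite direction, constructing large groups of isospectral maps. Toda flows of infinite matrices were studied by Deift, Li and Tomei \cite{DLT}. Ong and Remling \cite{OR} extended the Toda hierarchy from polynomials to $C^2$ functions, and Zhang, Kotani and Xu \cite{ZKX} gave a construction through Sato's theory. The maps $T_g$ are a mild extension of these ideas; what is new here is the converse. Remling \cite{Rem,Rem2} studied maps which are assumed from the start to act on Weyl functions by an entire matrix function. We assume no such structure, but we borrow from \cite[Lemma~2.1]{Rem} the use of minimal finite-gap tori to prove that two maps commute. The symmetry approach to lattice equations \cite{Yamilov} deals with smooth vector fields and densities of finite range, and says nothing about maps like $T_g$. The absence of further conservation laws is singled out by Spohn \cite{Spohn} as something to be established in the hydrodynamics of the Toda lattice. We prove it for densities of arbitrary range which are continuous up to the boundary of the phase space.

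The proof of Theorem~\ref{thm:iso} has three stages. Finite-gap tori show that an isospectral map commutes with all Darboux transformations. This forces it to act on half-lines as multiplication by some fixed measure. Then we insert a point mass, tuned so that the resulting soliton sits far from the end of the half-line. The displacement of the soliton measures the density of that measure at one point, and shows that the density is positive and continuous. The other two theorems rest on Moser's observation that the finite Toda flow sorts eigenvalues \cite{Moser} (see \cite{KN} for CMV), which reduces a conserved density to its values on diagonal matrices.

Section~\ref{sec:group} constructs the group $\G$, and Section~\ref{sec:tori} proves the commutation property. Section~\ref{sec:iso} answers (Q1), while Section~\ref{sec:IS} answers (Q2) and (Q3). Jacobi matrices are treated in Section~\ref{sec:J}, and Section~\ref{sec:CO} lists what remains open. An appendix covers the Cholesky factorization of doubly infinite matrices.

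\section{Darboux transformations on the whole line}\label{sec:group}

\subsection{Walls, blocks and periodic sequences}

Let $\D$ be the open unit disk, $\T$ the unit circle and $\vartheta$ the normalized Lebesgue measure on $\T$. We give the product topology to
\[
X=\ol\D^{\,\Z},\qquad \Xo=\D^\Z .
\]
Our conventions are those of \cite{CMMV}. In particular $A^+$ is the adjoint of $A$. For $a\in X$, let
\[
\Theta_n=\begin{pmatrix}-a_n&\rho_n\\ \rho_n&\ol a_n\end{pmatrix},\qquad \rho_n=\sqrt{1-|a_n|^2},
\]
act on the vectors $e_{n-1},e_n$ of $\ell^2(\Z)$. The CMV matrix of $a$ is
\[
\cC(a)=\cM\cL,\qquad \cL=\bigoplus_{n\text{ odd}}\Theta_n,\qquad \cM=\bigoplus_{n\text{ even}}\Theta_n .
\]
We write $\sigma(a)$ for its spectrum and $\mu_a$ for its spectral measure at $e_0$. The map $a\mapsto\cC(a)$ is strongly continuous, so $a\mapsto\mu_a$ is weakly continuous.

Put $(Sa)_n=a_{n+1}$ and $R_\tau a=\tau a$ for $\tau\in\T$. Up to a renumbering of the basis, $S$ exchanges $\cL$ and $\cM$, and so transposes $\cC$. The map $R_\tau$ replaces $\cL,\cM$ by $D_e\cL D_o^{-1}$, $D_o\cM D_e^{-1}$, where $D_e$ ($D_o$) multiplies the even (odd) coordinates by $\tau$. Thus both maps preserve $\cC$ up to unitary equivalence, and $f(\cC(a))_{nn}=\int f\,d\mu_{S^na}$.

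An index $n$ with $|a_n|=1$ will be called a {\sl wall}. At a wall, $\cL$, $\cM$ and $\cC$ split between the sites $n-1$ and $n$. If $a_0=1$, then $\mu_a$ is the probability measure with Schur parameters $a_1,a_2,\dots$, up to the next wall if there is one. That is, $a_n=\Phi_n(0)$ for its monic orthogonal polynomials $\Phi_n$.

A {\sl block} is the part $(a_m,\dots,a_n)$ of $a$ between two consecutive walls. It is encoded by $a_m$ and the measure with Schur parameters $\ol a_ma_{m+1},\dots,\ol a_ma_n$. This measure has $n-m$ atoms $\lambda_j$, which are the eigenvalues of the corresponding summand of $\cC$, and
\begin{equation}\label{eq:det}
a_n=a_m\textstyle\prod_j(-\lambda_j).
\end{equation}

If $a$ has period $p$ and $q$ is a function on $X$, we set
\[
\av q(a)=\frac1p\sum_{n=0}^{p-1}q(S^na),\qquad k_a=\frac1p\sum_{n=0}^{p-1}\mu_{S^na}.
\]
The measure $k_a$ is the density of states, and its support is $\sigma(a)$. There are two possibilities.
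\begin{itemize}
\item[(P1)] If $a\in\Xo$, then $\sigma(a)$ is a finite union of non-degenerate arcs and $k_a$ is its equilibrium measure. Moreover, $\sigma(a)=\T$ only for $a=0$ \cite[Chapter~11]{Simon}.
\item[(P2)] If $a$ has a wall, then $p\,k_a=\sum_{j=1}^p\delta_{\lambda_j}$, with $\prod_j(-\lambda_j)=1$ by \eqref{eq:det}.
\end{itemize}
We identify a constant sequence with its value. If this value has modulus $r$, the spectrum is $E_r=\{e^{i\theta}:|\sin(\theta/2)|\ge r\}$.

\subsection{The Darboux group}

Let $C_+$ be the set of positive continuous functions on $\T$, with the uniform topology. The sequences which consist of finite blocks are dense in $X$. For such a sequence $a$ and $g\in C_+$, we define $T_ga$ by keeping the entries at the walls and replacing the measure $\mu$ of every block by $g\mu$. This is consistent because of \eqref{eq:det}.

\begin{prop}\label{prop:T}
The map $(g,a)\mapsto T_ga$ extends continuously to $C_+\times X$, with the following properties:
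\begin{itemize}
\item[(i)] $T_gT_h=T_{gh}$ and $T_1$ is the identity. $T_g$ commutes with $S$ and $R_\tau$, and $\ol{T_ga}=T_{\check g}\,\ol a$, where $\check g(z)=g(\ol z)$.
\item[(ii)] $T_g$ keeps the entries at walls and preserves $\Xo$. If $a_0=1$, then $\mu_{T_ga}$ is proportional to $g\mu_a$.
\item[(iii)] $\cC(T_ga)=A^{-1}\cC(a)A$, where $g(\cC(a))=AA^+$ is the Cholesky factorization. The two CMV matrices are unitarily equivalent, and $k_{T_ga}=k_a$ for periodic $a$.
\item[(iv)] $T_g$ is a limit, uniformly in $a\in X$ and in the coordinate, of products $T_{\ell_1}\cdots T_{\ell_n}$ with $\ell_j(z)=|z-\zeta_j|^2$, $\zeta_j\in\D$.
\item[(v)] If $g(z)=\exp(\alpha z+\ol\alpha z^{-1})$ with $|\alpha|=1$, then $t\mapsto T_{g^t}$ is the flow on $X$ of
\begin{equation}\label{eq:flow}
\dot a_n=\rho_n^2\,(\alpha a_{n+1}-\ol\alpha a_{n-1}).
\end{equation}
\end{itemize}
\end{prop}

\begin{proof}
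Let $a$ consist of finite blocks, let $b=T_ga$, and let $A$ be the factor given by Lemma~\ref{lem:chol}. It is the direct sum of the Cholesky factors of the blocks. We claim that
\begin{equation}\label{eq:LM}
\cL(b)=\ol A^{\,-1}\cL(a)A,\qquad \cM(b)=A^{-1}\cM(a)\ol A .
\end{equation}
This pair of identities is invariant under $S$ and $R_\tau$, so it suffices to consider a block starting with $a_0=1$. Let $\mu$ be its measure and $\chi$ the column of its orthonormal Laurent polynomials. On the support of $\mu$, the factors $\cL,\cM$ are characterized by $z\ol\chi=\cL\chi$ and $\chi=\cM\ol\chi$ \cite[Section~4.2]{Simon}. Since $\int\chi\chi^+g\,d\mu=g(\cC)=AA^+$, the orthonormal Laurent polynomials of $g\mu$ are $A^{-1}\chi$. This gives \eqref{eq:LM}.

Each entry on the right of \eqref{eq:LM} is a finite sum which, by Lemma~\ref{lem:chol}, is defined and continuous on the whole of $C_+\times X$. As $\ol b_n$ is the $(n,n)$ entry of $\cL(b)$ or $\cM(b)$, the extension exists.

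The identities in $(i)$--$(iii)$ hold for finite blocks, hence in general by density. The set $\Xo$ is preserved because $T_{1/g}$ keeps walls. Similar unitary operators are unitarily equivalent. The equality of densities of states is clear in case (P2), and follows from that of the spectra in case (P1).

For $(iv)$, approximate $g$ by positive trigonometric polynomials and factorize them by the Fej\'er--Riesz theorem. The convergence is uniform because $X$ is compact and all the maps commute with $S$.

On a block, \eqref{eq:flow} multiplies the measure by $g^t$ (see \cite{Gol,KN} and \cite[Section~7]{CMMV}). The integrated form of \eqref{eq:flow} passes to limits in $X$. Solutions are unique because the right-hand side is Lipschitz in the supremum norm. This proves $(v)$.
\end{proof}

By $(ii)$, on a half-line the maps $T_{\ell_j}$ are the degree one Darboux transformations of \cite{CMMV}. We do not allow zeros on $\T$, since these may delete eigenvalues. Equation \eqref{eq:flow} is the Schur flow for $\alpha=1$ and the defocusing Ablowitz--Ladik equation for $\alpha=i$.

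\begin{defn}
The {\sl Darboux group} is $\G=\{R_\tau S^kT_g:\tau\in\T,\ k\in\Z,\ g\in C_+\}$.
\end{defn}

A special role will be played by the sequence $d$ with $d_0=1$ and $d_n=0$ for $n\ne0$, whose measure is $\mu_d=\vartheta$. The sequence $R_\tau S^kT_gd$ has a single wall, at $-k$, with entry $\tau$, and the measure to its right is proportional to $g\vartheta$. Hence an element of $\G$ determines $\tau$, $k$ and, up to a constant factor, $g$.

\section{Isospectral maps and finite-gap tori}\label{sec:tori}

For (Q1) we can work under weaker hypotheses than those announced.

\begin{defn}
An {\sl isospectral map} is a continuous map $F\colon\Xo\to X$ which commutes with $S^N$ for some $N\ge1$ and satisfies $\sigma(Fa)=\sigma(a)$ for every periodic $a\in\Xo$.
\end{defn}

The elements of $\G$ restrict to isospectral maps. The aim of this section is to show that they commute with any other one.

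Let $E\ne\T$ be a union of $m$ disjoint non-degenerate closed arcs. Its isospectral torus $\cT(E)\subset\Xo$ is the set of sequences with spectrum $E$ which are reflectionless on $E$. We need the following facts from finite-gap theory; see \cite{PY}, \cite[Chapter~11]{Simon} and \cite{CEV}.
\begin{itemize}
\item[(T1)] Every periodic $a\in\Xo\setminus\{0\}$ lies in $\cT(\sigma(a))$.
\item[(T2)] There is a homeomorphism of $\cT(E)$ onto $(\R/\Z)^m$ under which the maps $R_\tau$ become the translations of the last coordinate, and $S$ becomes the translation by a vector $(\beta_1,\dots,\beta_m)$. For $j<m$, $\beta_j$ is the equilibrium measure of the $j$-th arc.
\item[(T3)] For fixed $m$, the compact set $\cT(E)\subset X$ depends continuously on the endpoints of $E$, in the Hausdorff metric.
\end{itemize}

Let us recall why (T3) follows from the usual parametrization by Dirichlet data. A point of $\cT(E)$ is determined, continuously, by the Carath\'eodory functions $M_\pm$ of its two halves, which satisfy $M_-=\ol{M_+}$ on $E$. The argument of $M_++M_-$ is $0$ on $E$ and $\pm\pi/2$ in each gap, with one jump at a point $x_j$ of the closed gap. So the exponential Herglotz formula gives $M_++M_-$, up to a positive factor, as a continuous function of the endpoints and the $x_j$. Its measure has an atom at $x_j$, whose mass varies continuously and vanishes when $x_j$ is an endpoint. A sign assigns this atom to $M_+$ or to $M_-$, the absolutely continuous part is shared equally, and $M_+(0)=1$ fixes the constants. The parametrization is therefore jointly continuous in the endpoints and the Dirichlet data.

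The next lemma is well known (see \cite{Totik} for the real line).

\begin{lem}\label{lem:dense}
Every $E$ is a limit of unions of $m$ arcs whose tori consist of periodic sequences. It is also a limit of unions of $m$ arcs on whose tori every $S^N$, $N\ge1$, is minimal.
\end{lem}

\begin{proof}
Move one endpoint of each of the first $m-1$ arcs. Given two different positions $E'$, $E''$, we may suppose that the set of indices $j$ whose arc is longer in $E''$ is not empty. By the maximum principle, the harmonic measure at infinity of the union of these arcs is strictly larger for $E''$ than for $E'$. Hence $(\beta_1,\dots,\beta_{m-1})$ is an injective continuous function of the $m-1$ endpoints, and so an open one by invariance of domain.

Next, $a\mapsto(e^{in\theta}a_n)$ maps $\cT(E)$ onto $\cT(e^{i\theta}E)$ and conjugates $R_{e^{i\theta}}S$ to $S$. So a small rotation moves $\beta_m$ freely and keeps the other frequencies. Thus we can make all the $\beta_j$ rational, or make $1,\beta_1,\dots,\beta_m$ rationally independent.
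\end{proof}

The last step of the following proof is Remling's argument for the commutativity of the Toda flows \cite{Rem}.

\begin{prop}\label{prop:comm}
An isospectral map $F$ commutes with every element of $\G$.
\end{prop}

\begin{proof}
If $\cT(E)$ consists of periodic sequences, their images are periodic with spectrum $E$, so $F(\cT(E))\subset\cT(E)$ by (T1). By Lemma~\ref{lem:dense}, (T3) and the continuity of $F$, this inclusion holds for every $E$.

Suppose that $S^N$ is minimal on $\cT(E)$. In the coordinates of (T2), $F(x)-x$ is continuous and $S^N$-invariant, so $F$ is a translation of $\cT(E)$. The same is true of any $H\in\G$, so $FH=HF$ on $\cT(E)$. By Lemma~\ref{lem:dense}, (T3) and (T1), the union of these tori is dense in $\Xo$.
\end{proof}

In particular $F$ commutes with $S$. It therefore sends a constant sequence to a constant sequence of the same modulus, and $F(0)=0$.

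\section{Isospectral maps and Christoffel transformations}\label{sec:iso}

We will now find the function by which an isospectral map multiplies measures. Its values will be read from the position of solitons, so we begin with them.

\subsection{Point masses and solitons}

Let $\mu$ be a finite measure on $\T$ with infinite support, Schur parameters $a_n$ and orthonormal polynomials $\varphi_n$. Fix $\lambda\in\T$ outside of the support, and write
\[
K_n=\sum_{j=0}^n|\varphi_j(\lambda)|^2,\qquad K_{-1}=0,\qquad \Lambda(u)=\frac{u}{1+u}.
\]
We use a tilde for the objects associated with $\mu+t\delta_\lambda$, $t\ge0$. Expanding $\tilde\Phi_n$ in the polynomials $\varphi_j$ gives the classical formula
$\tilde\Phi_n=\Phi_n-t\,\tilde\Phi_n(\lambda)\sum_{j<n}\ol{\varphi_j(\lambda)}\varphi_j$. Hence
\[
\tilde\Phi_n(\lambda)=\frac{\Phi_n(\lambda)}{1+tK_{n-1}},\qquad
\|\tilde\Phi_n\|^2_{\mu+t\delta_\lambda}=\|\Phi_n\|^2_\mu\,\frac{1+tK_n}{1+tK_{n-1}} .
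\]
Using also the Christoffel--Darboux formula at the origin, we get
\begin{gather}
\tilde a_n=a_n-\frac{t\rho_n\varphi_n(\lambda)\ol{\varphi_{n-1}^*(\lambda)}}{1+tK_{n-1}},\qquad
\tilde\rho_n^{\,2}=\rho_n^2\,\frac{(1+tK_n)(1+tK_{n-2})}{(1+tK_{n-1})^2},\label{eq:mass1}\\
t\,|\tilde\varphi_n(\lambda)|^2=\Lambda(tK_n)-\Lambda(tK_{n-1}).\label{eq:mass2}
\end{gather}
If $\xi$ is continuous, vanishes on the support of $\mu$ and $\xi(\lambda)=1$, then \eqref{eq:mass2} is the $(n,n)$ entry of $\xi(\tilde\cC)$.

Take now $\lambda\ne-1$ and $r\in(0,1)$ with $\lambda\notin E_r$. The measure whose Schur parameters are all equal to $r$ is $w\vartheta$, where $w$ is the continuous function equal to $\sqrt{\sin^2(\theta/2)-r^2}\,/\,|\sin(\theta/2)|$ on $E_r$ and to zero elsewhere \cite[Section~1.6]{Simon}. From now on $K_n$ refers to $w\vartheta$.

\begin{lem}\label{lem:sol}
There is $x\in\Xo$ such that, for every $k\in\Z$, the Schur parameter of index $m+k$ of $w\vartheta+K_{m-1}^{-1}\delta_\lambda$ tends to $x_k$ as $m\to\infty$. Moreover, $\lambda\in\sigma(Fx)$ for every isospectral map $F$.
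\end{lem}

\begin{proof}
The vector $(\varphi_n(\lambda),\varphi_n^*(\lambda))$ has two components of equal modulus and is propagated by a constant hyperbolic matrix. It is not square-summable, since $\lambda$ is not a mass point of $w\vartheta$. So, for some $y>1$, both $y^{-n}K_n$ and $y^{-n}\varphi_n(\lambda)\ol{\varphi_{n-1}^*(\lambda)}$ have non-zero limits. By \eqref{eq:mass1} the limits $x_k$ exist and, for some constant $r'$,
\[
x_k=\frac{r+r'y^k}{1+y^k},\qquad
1-|x_k|^2=(1-r^2)\frac{(1+y^{k+1})(1+y^{k-1})}{(1+y^k)^2}.
\]
Thus $x\in\Xo$ and $|r'|=r$. By \eqref{eq:mass2}, $\xi(\cC(x))_{00}=\Lambda(y)-\Lambda(1)>0$ for every $\xi$ as above, so $\lambda\in\sigma(x)$.

Let $x^{(p)}$ be the periodic sequence whose period consists of $x_{-p},\dots,x_p$ followed by $p$ equally spaced points leading from $r'$ to $r$ along the circle of radius $r$. Since $x^{(p)}\to x$, there are points $\lambda_p\in\sigma(x^{(p)})=\sigma(Fx^{(p)})$ which tend to $\lambda$.

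We use the standard localization of approximate eigenvectors \cite{LS}. Take a partition of unity $\sum_jh_j^2=1$ on $\Z$ with supports of length $L$, bounded overlaps and slopes $O(1/L)$. Every CMV matrix satisfies
\[
\sum_j\|(\cC-\lambda_p)h_ju\|^2\le2\|(\cC-\lambda_p)u\|^2+O(L^{-2})\|u\|^2 ,
\]
with an absolute constant. So, given $\varepsilon>0$, there are $L$ and unit vectors $u_p$, each supported on $L$ consecutive sites, with $\|(\cC(Fx^{(p)})-\lambda_p)u_p\|\le\varepsilon$.

Translate these supports to a fixed interval and pass to a subsequence. The corresponding translates of $x^{(p)}$ converge to a translate of $x$ or to a constant of modulus $r$, and $F$ is continuous at these points. Therefore $\lambda$ is within $\varepsilon$ of $\sigma(Fx)\cup E_r$. As $\varepsilon$ is arbitrary and $\lambda\notin E_r$, we conclude that $\lambda\in\sigma(Fx)$.
\end{proof}

\subsection{Recovering the weight}

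An isospectral map $F$ is not defined at sequences with walls. As a substitute we use the closure $\Gamma$ of its graph in the compact space $X\times X$. By Proposition~\ref{prop:comm}, $\Gamma$ is invariant under the diagonal action of $\G$. By the continuity of $F$,
\begin{equation}\label{eq:graph}
(a^{m},b^{m})\in\Gamma,\quad a^{m}\to a\in\Xo\quad\Longrightarrow\quad b^{m}\to Fa .
\end{equation}

\begin{lem}\label{lem:wall}
After composing $F$ with a suitable $R_\tau S^k$, there is $c\in X$ such that $(d,c)\in\Gamma$, $c_0=1$ and the measure $\nu=\mu_c$ has support $\T$.
\end{lem}

\begin{proof}
Let $d^{(p)}$ be equal to $1$ on $p\Z$ and to $0$ elsewhere, and let $c^{(p)}$ be a limit point of $F(rd^{(p)})$ as $r\uparrow1$. On sequences of a fixed period the CMV matrix is norm continuous, so $\sigma(c^{(p)})=\sigma(d^{(p)})$ is finite. Hence the $p$-periodic sequence $c^{(p)}$ has a wall $n_p$ with $|n_p|\le p/2$.

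If $|n_p|\to\infty$ along a subsequence, then $S^{n_p}d^{(p)}\to0$, and \eqref{eq:graph} gives $S^{n_p}c^{(p)}\to0$, which is absurd. So $n_p$ is bounded, and a limit point $c$ of $c^{(p)}$ has a wall and satisfies $(d,c)\in\Gamma$. Again by \eqref{eq:graph}, $c_n\to0$ as $n\to\infty$. Thus $c$ has a last wall, which a shift and a phase bring to $c_0=1$. Finally, a measure whose Schur parameters tend to zero has full support \cite[Section~4.3]{Simon}.
\end{proof}

The following is the central step.

\begin{prop}\label{prop:G}
The measure $\nu$ has the form $G\vartheta$ with $G\in C_+$.
\end{prop}

\begin{proof}
Say that a sequence $\psi_j$ {\sl concentrates} at $\lambda$ if the $\psi_j$ are non-zero, non-negative continuous functions whose supports shrink to $\lambda$. We claim that for every $\lambda\in\T$ there is $G(\lambda)\in(0,\infty)$ such that
\begin{equation}\label{eq:G}
\frac{\int\psi_j\,d\nu}{\int\psi_j\,d\vartheta}\longrightarrow G(\lambda)\quad\text{whenever $\psi_j$ concentrates at $\lambda$.}
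\end{equation}
The map $a\mapsto((-1)^na_n)$ fixes $d$ and rotates spectra and measures by $\pi$. Conjugating $F$ by it if necessary, we may suppose that $\lambda\ne-1$. Take $r$, $w$, $K_n$ and $x$ as in Lemma~\ref{lem:sol}, and a continuous $\xi\ge0$ which vanishes on $E_r$ with $\xi(\lambda)=1$. Let $K_n'$ be the analogue of $K_n$ for $w\nu$, a measure with support $E_r$.

\smallskip\noindent{\it Step 1: inserting a mass.}
Normalize $\psi_j$ by $\int\psi_j\,d(\vartheta+\nu)=1$, and take any subsequence along which $\int\psi_j\,d\vartheta\to s_0$ and $\int\psi_j\,d\nu\to s_1$. For $\gamma\ge0$, apply $T_g$ with $g=w+\gamma\psi_j+1/j$ to the pair $(d,c)$ and take a limit point as $j\to\infty$. By Proposition~\ref{prop:T}$(ii)$, this gives $(a^\gamma,b^\gamma)\in\Gamma$ with
\[
a^\gamma_0=b^\gamma_0=1,\qquad \mu_{a^\gamma}\propto w\vartheta+\gamma s_0\delta_\lambda,\qquad \mu_{b^\gamma}\propto w\nu+\gamma s_1\delta_\lambda .
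\]
According to \eqref{eq:mass2},
\begin{equation}\label{eq:profile}
\xi(\cC(b^\gamma))_{nn}=\Lambda(\gamma s_1K'_n)-\Lambda(\gamma s_1K'_{n-1}),\qquad n\ge0 .
\end{equation}

\smallskip\noindent{\it Step 2: the growth of $K_n'$.}
For $\gamma=0$ we have $S^ma^0\to r$, so $S^mb^0\to F(r)$ by \eqref{eq:graph}. Thus the Schur parameters of $w\nu$ stay away from $\T$, and the Szeg\H o recurrence shows that $K'_n/K'_{n-1}$ is bounded for $n\ge1$. On the other hand, $K'_n\ge|P(\lambda)|^2/\int|P|^2w\,d\nu$ for $P(z)=(z+\lambda)^n$, so $K'_n$ grows at least exponentially.

\smallskip\noindent{\it Step 3: $s_0>0$.}
Suppose that $s_0=0$, so that $s_1=1$, and put $\gamma_m=1/K'_{m-1}$. Then $S^ma^{\gamma_m}\to r$, hence $S^mb^{\gamma_m}\to F(r)$. Since $\xi$ vanishes on the spectrum of $F(r)$, \eqref{eq:profile} with $n=m$ yields $\Lambda(K'_m/K'_{m-1})\to\Lambda(1)$. This contradicts the exponential growth.

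\smallskip\noindent{\it Step 4: the value of $s=s_1/s_0$.}
Put $\gamma_m=1/(s_0K_{m-1})$. Then $S^ma^{\gamma_m}\to x$, hence $S^mb^{\gamma_m}\to Fx$. With $u_{m,k}=K'_{m+k}/K_{m-1}$, \eqref{eq:profile} gives
\[
\Lambda(su_{m,k})-\Lambda(su_{m,k-1})\xrightarrow[m\to\infty]{}P_k:=\xi(\cC(Fx))_{kk},\qquad k\in\Z .
\]
By Lemma~\ref{lem:sol}, the positive operator $\xi(\cC(Fx))$ has norm at least one, so $\sum_kP_k\ge1$. Summing the non-negative differences and using Fatou's lemma, we get
\[
\sum_{i\le k}P_i\le\liminf_m\Lambda(su_{m,k})\le\limsup_m\Lambda(su_{m,k})\le1-\sum_{i>k}P_i .
\]
Therefore $\sum_kP_k=1$ and $\Lambda(su_{m,k})\to Q_k:=\sum_{i\le k}P_i$. The sequence $Q_k$ increases from $0$ to $1$. It cannot do so in a single jump, because $u_{m,k}/u_{m,k-1}$ is bounded. So $0<Q_k<1$ for some $k$, and
\[
s\,u_{m,k}\xrightarrow[m\to\infty]{}\frac{Q_k}{1-Q_k}\in(0,\infty).
\]
Neither $u_{m,k}$ nor $Q_k$ depends on the functions $\psi_j$ or on the subsequence. Hence $s$ is positive and does not depend on them either. This proves \eqref{eq:G}.

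\smallskip\noindent{\it Step 5: conclusion.}
If $\lambda_j\to\lambda$, choose $\psi_j$ supported within $1/j$ of $\lambda_j$ such that the quotient in \eqref{eq:G} is within $1/j$ of $G(\lambda_j)$. This sequence concentrates at $\lambda$, so $G(\lambda_j)\to G(\lambda)$, and $G\in C_+$. By \eqref{eq:G} and the compactness of $\T$, for every $\varepsilon>0$ we have $|\int\psi\,d\nu-\int\psi G\,d\vartheta|\le\varepsilon\int\psi\,d\vartheta$ for all continuous $\psi\ge0$ whose support has small enough diameter. A partition of unity now gives $\nu=G\vartheta$.
\end{proof}

We can now answer (Q1).

\begin{thm}\label{thm:iso}
Let $F\colon\Xo\to X$ be continuous and commute with $S^N$ for some $N\ge1$. Then the following statements are equivalent:
\begin{itemize}
\item[(i)] $\sigma(Fa)=\sigma(a)$ for every periodic $a\in\Xo$.
\item[(ii)] $\cC(Fa)$ and $\cC(a)$ are unitarily equivalent for every $a\in\Xo$.
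\item[(iii)] $F=R_\tau S^kT_g$ for some $\tau\in\T$, $k\in\Z$ and $g\in C_+$.
\item[(iv)] Up to a shift and a phase, $F$ is a limit, uniformly in $a$ and in the coordinate, of finite products of degree one Darboux transformations $T_{|z-\zeta|^2}$, $\zeta\in\D$.
\end{itemize}
In $(iii)$, $\tau$ and $k$ are unique, and $g$ is unique up to a constant factor.
\end{thm}

\begin{proof}
Uniqueness was shown in Section~\ref{sec:group}. Proposition~\ref{prop:T} gives $(iii)\Rightarrow(ii)$ and $(iii)\Rightarrow(iv)$. The implication $(ii)\Rightarrow(i)$ is trivial, and $(iv)\Rightarrow(i)$ holds because uniform convergence of the parameters implies norm convergence of the matrices.

Assume $(i)$, normalize $F$ as in Lemma~\ref{lem:wall}, and take $G$ from Proposition~\ref{prop:G}. For every $g\in C_+$, the sequences $T_gc$ and $T_GT_gd$ have entry $1$ at the origin and measure proportional to $gG\vartheta$. So they agree at all indices $n\ge0$.

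Given $a\in\Xo$, let $g_m\in C_+$ be the Bernstein--Szeg\H o weight whose first $2m$ Schur parameters are $a_{1-m},\dots,a_m$. Then $S^mT_{g_m}d\to a$, and \eqref{eq:graph} yields
\[
Fa=\lim_mS^mT_{g_m}c=\lim_mT_GS^mT_{g_m}d=T_Ga .\qedhere
\]
\end{proof}

As an application, no non-trivial isospectral discretization of \eqref{eq:flow} is an explicit scheme on $\Xo$ with a finite stencil.

\begin{cor}\label{cor:range}
If $F$ is an isospectral map and $(Fa)_0$ depends on finitely many coordinates of $a$, then $F=R_\tau S^k$.
\end{cor}

\begin{proof}
We may suppose that $F=T_g$. By continuity $T_g$ has finite range on $X$, so $b=T_gd$ has finitely many non-zero entries. Hence $g\vartheta$ is a Bernstein--Szeg\H o measure, that is, $1/g$ is a trigonometric polynomial.

The Cholesky factor of $g(\cC(d))$ splits at the wall, so $Ae_{-1}$ is a multiple of $e_{-1}$. From $f(\cC(b))=A^+(f/g)(\cC(d))A$ we find that the spectral measure of $\cC(b)$ at $e_{-1}$ is proportional to $\vartheta/g$. Read backwards, the left half of $\cC(b)$ is diagonally equivalent to the CMV matrix with Schur parameters $\ol b_{-1},\ol b_{-2},\dots$. So $g$ is a trigonometric polynomial too, and it must be constant.
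\end{proof}

\section{Darboux, conservation laws and symmetries}\label{sec:IS}

In this section all functions and maps are continuous on the compact space $X$. We call $g\in C_+$ {\sl non-degenerate} if it is not constant on any arc. This covers the degree one Darboux transformations with $\zeta\ne0$, and the time $t$ maps of \eqref{eq:flow} for $t\ne0$.

\subsection{Conserved densities}

A density is conserved if its sum over a period is a constant of the motion for all periodic data. The next theorem answers (Q2). It shows that conservation under a single map is enough.

\begin{thm}\label{thm:cons}
Let $g$ be non-degenerate and $q\in C(X)$. Then the following statements are equivalent:
\begin{itemize}
\item[(i)] $\av q(T_ga)=\av q(a)$ for every periodic $a\in X$.
\item[(ii)] $\av q(a)=\int f\,dk_a$ for every periodic $a\in X$, where
\begin{equation}\label{eq:f}
f(\lambda)=\int_\T q\big((\tau(-\lambda)^n)_{n\in\Z}\big)\,d\vartheta(\tau).
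\end{equation}
\item[(iii)] For some $f\in C(\T)$, the function $q(a)-f(\cC(a))_{00}$ is a uniform limit of differences $u\circ S-u$ with $u\in C(X)$.
\end{itemize}
\end{thm}

\begin{proof}
\noindent\fbox{$(i)\Rightarrow(ii)$}\quad
Consider a block starting at the wall $m$, with measure $\sum_jw_j\delta_{\lambda_j}$, and suppose that $g(\lambda_1)>g(\lambda_2)>\cdots$. By Heine's formula, the $n$-th monic orthogonal polynomial of $\sum_jg(\lambda_j)^tw_j\delta_{\lambda_j}$ is an average of the products $\prod_{j\in B}(z-\lambda_j)$ over the sets $B$ of $n$ indices. The weights are fixed positive multiples of $\prod_{j\in B}g(\lambda_j)^t$. Hence
\begin{equation}\label{eq:sort}
(T_g^{\,t}a)_{m+n}\longrightarrow a_m\textstyle\prod_{j\le n}(-\lambda_j),\qquad t\to+\infty .
\end{equation}
In other words, the block tends to a diagonal matrix with its eigenvalues sorted by $g$. As $t\to-\infty$ the order is reversed. We may always take the period to be $p\ge3$. Then, by non-degeneracy, the tuples with distinct values $g(\lambda_j)$ are dense among the $p$-tuples with $\prod_j(-\lambda_j)=1$.

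First let $a\in\T^\Z$ have period $p$. It is determined by $a_0$ and the diagonal entries $\lambda_n=-\ol a_na_{n+1}$, $0\le n<p$, of $\cC(a)$. If $g(\lambda_{n-1})\ne g(\lambda_n)$, change $a_n$ in every period so as to form a block with these two eigenvalues. The limits of the orbit of this sequence as $t\to\pm\infty$ are $a$ and the sequence with $\lambda_{n-1},\lambda_n$ exchanged. So $\av q$ takes the same value at both. By continuity this also holds when $g(\lambda_{n-1})=g(\lambda_n)$. Thus $\av q(a)$ is a symmetric function of $\lambda_0,\dots,\lambda_{p-1}$.

Now regard $a$ as having period $Np$, and rearrange it so that the $N$ copies of each $\lambda_j$ are consecutive. Along such a run the sequence has the form $\tau(-\lambda_j)^n$. If no $\lambda_j$ is a root of unity, let $N\to\infty$. The uniform continuity of $q$ and the unique ergodicity of irrational rotations give
\[
\av q(a)=\frac1p\sum_jf(\lambda_j)=\int f\,dk_a .
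\]
Since $f$ is continuous, this extends to every periodic $a\in\T^\Z$.

By \eqref{eq:sort}, the identity then holds for periodic sequences with one wall per period and distinct values $g(\lambda_j)$. By density it holds for all periodic sequences with a wall. Finally, regard an arbitrary periodic $a$ as having period $Np$, and replace one entry per period by $1$. As $N\to\infty$, this changes both $\av q(a)$ and $\int f\,dk_a$ by $o(1)$.

\smallskip\noindent\fbox{$(ii)\Rightarrow(iii)\Rightarrow(i)$}\quad
Under $(ii)$, the function $v=q-f(\cC)_{00}$ has mean zero on every periodic orbit. Comparing $a$ with the periodic repetition of $(a_0,\dots,a_{p-1})$, we see that $v_p=p^{-1}\sum_{n<p}v\circ S^n$ tends to zero uniformly. As $v-v_p$ has the form $u\circ S-u$, $(iii)$ follows. In turn, $(iii)$ gives $\av q(a)=\int f\,dk_a$, which $T_g$ preserves.
\end{proof}

\subsection{Symmetries}

A symmetry pulls conserved densities back to conserved densities. By the previous theorem it must then act linearly on densities of states, and (P1) and (P2) leave very few possibilities. The same argument classifies all the local maps which intertwine two Darboux transformations.

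\begin{thm}\label{thm:sym}
Let $F\colon X\to X$ be continuous, non-constant and commute with $S$. Let $g,h\in C_+$, with $g$ non-degenerate. Then $FT_g=T_hF$ iff one of the following holds:
\begin{itemize}
\item[(i)] $F\in\G$ and $h$ is proportional to $g$.
\item[(ii)] The map $a\mapsto\ol{Fa}$ belongs to $\G$ and $h$ is proportional to $\check g$.
\end{itemize}
\end{thm}

\begin{proof}
Both conditions are sufficient by Proposition~\ref{prop:T}. Suppose that $FT_g=T_hF$. Then $k_{FT_ga}=k_{Fa}$ for periodic $a$, so Theorem~\ref{thm:cons} applies to $q(a)=\int\phi\,d\mu_{Fa}$ for every $\phi\in C(\T)$. It gives
\begin{equation}\label{eq:kernel}
k_{Fa}=\int\kappa(-\lambda)\,dk_a(\lambda),\qquad \kappa(\omega):=\int_\T\mu_{F((\tau\omega^n)_n)}\,d\vartheta(\tau).
\end{equation}
Here $\kappa(\omega)$ is a probability measure which depends continuously on $\omega\in\T$. Taking $a\in\T^\Z$, we find that
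\begin{equation}\label{eq:sum}
\omega_1\cdots\omega_p=1\ \Longrightarrow\ \frac1p\sum_j\kappa(\omega_j)=k_b\ \text{ for some $b$ of period $p$.}
\end{equation}

\smallskip\noindent{\it Step 1: $\kappa$ is not constant.}
Otherwise, for every periodic $a$, $Fa$ has the same spectrum $E_r$ as the constant sequence $F(1)$. This forces $Fa$ to be a constant sequence. For $r=0$ this is (P1), and for $r=1$ it follows from $\cC(Fa)=-I$. For $0<r<1$ it follows from (T1) and (T2), since $\cT(E_r)$ is the circle of constants of modulus $r$. So $FS=SF=F$ on $X$. As $S$ has a dense orbit, $F$ would be constant.

\smallskip\noindent{\it Step 2: the measures in \eqref{eq:sum} are of type {\rm(P2)}.}
Let $\omega,\omega'$ be roots of unity and suppose that $\kappa(\omega)$ has infinite support. By \eqref{eq:sum}, the measures $\frac13\kappa(\omega)+\frac23\kappa(\omega')$ and $\frac23\kappa(\omega)+\frac13\kappa(\omega')$ are densities of states of periodic sequences. They have the same infinite support, so they coincide by (P1). Then $\kappa(\omega')=\kappa(\omega)$ for all roots of unity $\omega'$, against Step 1. Hence, for roots of unity,
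\begin{equation}\label{eq:int}
\omega_1\cdots\omega_p=1\ \Longrightarrow\ \sum_{j=1}^p\kappa(\omega_j)=\sum_{j=1}^p\delta_{-\eta_j}\ \text{ with }\ \eta_1\cdots\eta_p=1 .
\end{equation}
By continuity, \eqref{eq:int} holds for all $\omega_j\in\T$.

\smallskip\noindent{\it Step 3: every $\kappa(\omega)$ is a Dirac mass.}
Taking $p=1,2$ in \eqref{eq:int} shows that $\kappa(1)=\delta_{-1}$ and that every $\kappa(\omega)$ is carried by at most two points. Suppose that some $\kappa(\omega_0)$ has two atoms $z_1\ne z_2$. If $\omega^N\omega_0=1$, then $N\kappa(\omega)+\kappa(\omega_0)$ has integer masses, so $\kappa(\omega)$ also charges $z_1$ and $z_2$. These $\omega$ are dense, so every $\kappa(\omega)$ is carried by $\{z_1,z_2\}$. The mass of $\kappa(\omega)+\kappa(\ol\omega)$ at $z_1$ is then continuous and integer valued. It is $0$ or $2$ for $\omega=1$, but lies strictly between these values for $\omega=\omega_0$. This is a contradiction.

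\smallskip\noindent{\it Step 4: conclusion.}
Write $\kappa(\omega)=\delta_{-\eta(\omega)}$. By \eqref{eq:int} with $p=2,3$, $\eta$ is a continuous character of $\T$. So $\eta(\omega)=\omega^j$, with $j\ne0$ by Step 1. According to \eqref{eq:kernel}, $k_{Fa}$ is the image of $k_a$ under $\lambda\mapsto-(-\lambda)^j$.

Suppose that $|j|\ge2$, and take a constant $r>0$ so small that $E_r$ is longer than $\pi$. Then $k_{F(r)}$ has full support, so it equals $\vartheta$ by (P1). But it is the image of the equilibrium measure of an arc, so its density is unbounded. Therefore $j=\pm1$, and either $F$ or $a\mapsto\ol{Fa}$ restricts to an isospectral map. By Theorem~\ref{thm:iso} and the density of $\Xo$, that map belongs to $\G$. In particular $F$ is onto, so $T_h=T_g$ or $T_h=T_{\check g}$ respectively.
\end{proof}

In \eqref{eq:flow} we have $\check g=1/g$ for $\alpha=i$, and $\check g=g$ for $\alpha=1$. This settles (Q3).

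\begin{cor}\label{cor:AL}
A non-constant local map of $X$ sends solutions of the Ablowitz--Ladik equation to solutions iff it belongs to $\G$. For the Schur flow, the only additional maps are the compositions of elements of $\G$ with complex conjugation.
\end{cor}

\section{Toda versus Ablowitz--Ladik}\label{sec:J}

Fix a compact interval $I$. Let $\J$ be the set of doubly infinite Jacobi matrices with spectrum in $I$, with entries $u_n=J_{n-1,n}\ge0$ and $v_n=J_{n,n}$. It is compact under entrywise convergence, and $S$ shifts the entries. A wall is now an index with $u_n=0$. Creating a wall keeps a matrix in $\J$, since it replaces the matrix by a direct sum of compressions. For an interval $E$, let $J_E$ be the constant matrix with spectrum $E$.

For a positive $g\in C(I)$ we define $T_gJ=A^{-1}JA$, where $g(J)=AA^+$. On finite blocks this multiplies the measure by $g$, and it is jointly continuous by Lemma~\ref{lem:chol}. So $T_g$ maps $\J$ into itself and satisfies the analogues of Proposition~\ref{prop:T}$(i)$--$(iii)$. It is a uniform limit of Darboux transformations $T_\wp$ with polynomials $\wp>0$ on $I$. As in Proposition~\ref{prop:T}$(v)$, Moser's solution for finite blocks \cite{Moser} shows that $g(x)=e^{2tx}$ gives the Toda flow. If $\eta$ is an affine function, $\eta J$ will denote $\eta(J)$ with its off-diagonal entries replaced by their absolute values.

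\begin{thm}\label{thm:J}
Let $F\colon\J\to\J$ be continuous and commute with $S$. Let $g,h\in C(I)$ be positive, with $g$ not constant on any subinterval.
\begin{itemize}
\item[(i)] $F$ preserves the spectrum of periodic matrices iff $F=S^kT_G$ for some $k\in\Z$ and some positive $G\in C(I)$.
\item[(ii)] A function $q\in C(\J)$ satisfies $\av q(T_gJ)=\av q(J)$ for all periodic $J$ iff $q(J)-f(J)_{00}$ is a uniform limit of differences $u\circ S-u$, where $f(\lambda)=q(\lambda\,\mathrm{Id})$.
\item[(iii)] If $F$ is not constant, then $FT_g=T_hF$ iff $F=\eta S^kT_G$, with $k,G$ as in $(i)$ and a non-constant affine map $\eta\colon I\to I$ such that $h\circ\eta$ is proportional to $g$.
\end{itemize}
In particular, the non-constant local maps of $\J$ which send Toda solutions to Toda solutions are exactly the maps $S^kT_G$.
\end{thm}

\begin{proof}
In each case the stated form is sufficient. For the converses we follow the previous proofs and give the changes.

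\smallskip\noindent$(i)$\quad
Facts (T1)--(T3) hold for unions of $m$ intervals, with a torus of dimension $m-1$ and no phase coordinate \cite[Chapter~9]{Teschl}, \cite{CSZ}. Lemma~\ref{lem:dense} then needs no rotation. Periodic matrices without walls and with spectrum in the interior of $I$ are dense in $\J$: repeat a finite block, contract it towards the center of $I$ and open the walls slightly. So Proposition~\ref{prop:comm} holds, and $FJ_E=J_E$.

Now $\Gamma$ is simply the graph of $F$. Let $d$ and $d^{(p)}$ be the matrix $J_I$ with walls created at $0$ and at $p\Z$ respectively, and let $\vartheta=\mu_d$ be the semicircle law on $I$. The matrix $Fd^{(p)}$ has finite spectrum, so it has walls. The proof of Lemma~\ref{lem:wall}, with $J_I$ in place of $0$, shows that after a shift $c=Fd$ has its last wall at $0$, and that $\nu=\mu_c$ has support $I$.

Given $\lambda\in I$, replace $E_r$ by an interval $E\not\ni\lambda$ in the interior of $I$. Let $w$ be the continuous function for which $w\vartheta$ is the semicircle law on $E$. For orthonormal polynomials $p_n$ on the real line, \eqref{eq:mass2} is unchanged and the second formula in \eqref{eq:mass1} holds with $u_n$ in place of $\rho_n$. Comparing subleading coefficients, the first one becomes
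\[
\tilde v_n=v_n+\epsilon_{n+1}-\epsilon_n,\qquad \epsilon_n=\frac{t\,u_n\,p_{n-1}(\lambda)p_n(\lambda)}{1+tK_{n-1}} .
\]
So the soliton $x$ of Lemma~\ref{lem:sol} exists, and it tends to $J_E$ at both ends. Repeat its entries on $[-p,p)$ periodically. By the localization argument in that lemma, the spectrum of this matrix lies within $o(1)$ of $\sigma(x)\cup E\subset I$. A contraction by a factor $1-o(1)$ towards the center of $I$ therefore gives matrices $x^{(p)}\in\J$, with which the proof of the lemma goes through.

The proof of Proposition~\ref{prop:G} now applies with two changes in Step 2. We use the three-term recurrence, and we take $P=P_1^n$, where $P_1$ is affine and vanishes at the center of $E$. Finally, the measures $g\vartheta$ are weakly dense among the measures on $I$. So in the proof of Theorem~\ref{thm:iso} we can choose $g_m$ with $S^mT_{g_m}d\to J$ for any given $J\in\J$ without walls. These $J$ are dense.

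\smallskip\noindent$(ii)$\quad
The proof of Theorem~\ref{thm:cons} applies with diagonal matrices in place of $\T^\Z$. There is no constraint on the eigenvalues and no average over phases. In the last step we create a wall before repeating a window.

\smallskip\noindent$(iii)$\quad
By $(ii)$, $k_{FJ}=\int\kappa(\lambda)\,dk_J(\lambda)$ for periodic $J$, where $\kappa(\lambda)$ is the density of states of the constant matrix $F(\lambda\,\mathrm{Id})$. Steps 1 and 2 in the proof of Theorem~\ref{thm:sym} show that $\kappa$ is not constant and that no $\kappa(\lambda)$ has infinite support. (The direct sum of a dense sequence of blocks has a dense orbit under $S$.) So $\kappa(\lambda)=\delta_{\eta(\lambda)}$ for a non-constant continuous $\eta\colon I\to I$, and $\sigma(FJ)=\eta(\sigma(J))$ for periodic $J$.

We claim that $\eta$ is affine. Two disjoint closed intervals form the spectrum of a $2$-periodic Jacobi matrix iff they have equal length. So two subintervals of $I$ of equal length with disjoint images have images of equal length. Let $t$ be so small that the image of any interval of length $t$ is shorter than a tenth of $\eta(I)$. Given two such intervals, there is a third whose image is disjoint from both of theirs. Hence the length $l(t)$ of the image depends only on $t$.

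If $\eta$ had an interior local extremum, looking at both sides of it would give $l(2t)=l(t)$ for all small $t$. Then $l$ would vanish and $\eta$ would be constant. So $\eta$ is strictly monotone, and $\eta(x+t)-\eta(x)$ does not depend on $x$ for small $t$. This proves the claim.

The map $\eta^{-1}F$ preserves periodic spectra, so it takes values in $\J$ by density, and $(i)$ applies. The condition on $h$ follows from the identity $T_h\,\eta=\eta\,T_{h\circ\eta}$, which is clear on blocks. For $g=h=e^{2x}$ it makes $\eta$ a translation, and $\eta(I)\subset I$ leaves only the identity.
\end{proof}

\begin{rem}
For a polynomial $f$, the map $T_{e^{2f}}$ is the time one map of the corresponding flow of the Toda hierarchy, again by passing to the limit from blocks. By \cite[Theorem~2.2]{OR}, the same then holds for the flows with $f\in C^2$ of Ong and Remling. So these act by unitary equivalence, a point left open in \cite{OR}. Theorem~\ref{thm:J} says that the uniform closure of their group, shifts included, cannot be enlarged.
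\end{rem}

\section{Conclusions and Outlook}\label{sec:CO}

Among local maps, preserving the spectrum is the same as being a limit of Darboux transformations, up to shifts and phases. On the compact phase space, both properties are also equivalent to being a non-constant symmetry of the Ablowitz--Ladik or the Toda lattice. The transformations of \cite{CMMV} thus generate a group which can be characterized with no reference to factorizations or measures. Three questions are not settled by our arguments.

\begin{itemize}
\item Theorem~\ref{thm:iso} needs continuity only on $\Xo$, whereas Theorems~\ref{thm:cons}, \ref{thm:sym} and \ref{thm:J} assume it up to the walls. Theorem~\ref{thm:cons} needs some condition of this kind, since $\log\rho_0$ is a conserved density on $\Xo$. Does Corollary~\ref{cor:AL} hold for homeomorphisms of $\Xo$?
\item Our proofs use sequences of arbitrary amplitude. What are the local isospectral maps defined only on $\{a:\sup_n|a_n|\le r\}$, or on the sequences with values in a finite set?
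\item For block CMV matrices, which describe more general quantum walks, the isospectral maps include changes of basis in each block. Are they generated by these and by Darboux transformations?
\end{itemize}

\appendix

\section{Doubly infinite Cholesky factorizations}

A doubly infinite matrix has no corner from which to start the Cholesky algorithm, but the Gram--Schmidt process still makes sense. The following lemma is standard. We include a proof because we need the continuity statement.

\begin{lem}\label{lem:chol}
Let $B$ be a self-adjoint operator on $\ell^2(\Z)$ with $\delta\le B\le\delta^{-1}$, $\delta>0$. There is a unique factorization $B=AA^+$ in which $A$ and $A^{-1}$ are bounded and lower triangular with positive diagonal. For fixed $\delta$, the entries of $A$ and $A^{-1}$ are continuous functions of $B$ in the strong topology.
\end{lem}

\begin{proof}
Let $H_n$ be the closed span of $\{e_k\}_{k\le n}$, let $B_n$ be the compression of $B$ to $H_n$, and put
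\[
y_n=\langle B_n^{-1}e_n,e_n\rangle^{-1/2}\,B_n^{-1}e_n .
\]
For the equivalent inner product $\langle B\,\cdot,\cdot\rangle$, $y_n$ is a unit vector which spans the orthogonal complement of $H_{n-1}$ in $H_n$. The spaces $H_n$ have trivial intersection and dense union, so the $y_n$ form an orthonormal basis for this inner product. Thus the upper triangular matrix $Y$ with columns $y_n$ is bounded and invertible, and $Y^+BY=I$. The matrix $A=BY=(Y^+)^{-1}$ is lower triangular with positive diagonal, and $AA^+=B$.

Since $B_n\ge\delta$, the inverse $B_n^{-1}$ is strongly continuous in $B$. So $y_n$ and $By_n$ are continuous in norm. Finally, if $A_1$ is another factor, then $A^{-1}A_1$ is unitary, and both it and its adjoint are lower triangular with positive diagonal. Hence it is the identity.
\end{proof}

\end{document}
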